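\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{problem}[2]{\par\medskip\noindent{\bf Problem #1} ({\sc #2}). \em}{\par\medskip}
\newcommand{\indeg}{{\tt indeg}}
\newcommand{\val}{{\tt val}}
\newcommand{\calX}{\mathcal X}
\newcommand{\calS}{\mathcal S}
\newcommand{\MF}{{\rm MAXFLOW}}

\title{Packing forests in graphs by reverse deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arkhipov and Kolmogorov showed that a largest union of $k$ forests with bounded indegrees in a directed graph can be found in $O(k\delta m\log n)$ time. Here $n$ and $m$ count vertices and edges, and $\delta\ge1$ is the amount by which the edge connectivity falls short of $k$. They deduced that the undirected {\sc $k$-forest} problem can be solved in almost linear time for fixed $k$.

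We give short proofs of both results. We add edges from a new root, raising the rooted connectivity one unit at a time, and then delete the redundant ones in reverse order. One application of submodularity shows that each deletion can be tested locally. This replaces the structural analysis of partially built forests, and Gabow's spanning tree algorithm is used without modification. The proof also covers arbitrary indegree bounds up to $k$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a loopless multigraph with $n\ge2$ vertices and $m$ edges, and let $k$ be a positive integer bounded by a polynomial in $n$. Forests and trees are sets of edges, and directions are ignored when we speak of their cycles and components. If $G$ is directed, $\rho(A)$ denotes the set of edges entering $A\subseteq V$, and $\indeg_F(v)$ is the number of edges of $F$ with head $v$. We put
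\[
k_G=\min\{|\rho(A)|:\varnothing\ne A\subsetneq V\},\qquad \delta=\max\{1,k-k_G\}.
\]
For a vector $x$ on $V$ we write $x(A)=\sum_{v\in A}x(v)$.

Suppose that $G$ has a root such that at least $k$ edges enter every nonempty set avoiding it. Edmonds~\cite{Edm} proved that $G$ then contains $k$ disjoint spanning trees whose union has indegree $k$ at every other vertex. Gabow~\cite{Gab95} found such trees in $O(km\log n)$ time. Arkhipov and Kolmogorov~\cite{AK} dropped the connectivity hypothesis and posed the following problem.

\begin{problem}{A}{Bounded Indegree $k$-Forest}
The input is a directed graph $G$, the integer $k$, and a vector $\tau:V\to\{0,\dots,k\}$. Among all unions $F=F_1\sqcup\dots\sqcup F_k$ of $k$ disjoint forests with $\indeg_F(v)\le k-\tau(v)$ for all $v$, find a largest one, together with its forests.
\end{problem}

Our purpose is a simple proof of their main theorem, in a slightly stronger form.

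\begin{theorem}\label{th:A}
For every $\tau$, Problem A can be solved deterministically in $O(k\delta m\log n)$ time. More precisely, $O(k(m+kn)\log n+k\delta m)$ time suffices.
\end{theorem}

The second bound implies the first. Indeed, discarding isolated vertices does not increase $\delta$, and afterwards $n\le2m$ and $kn\le k_Gn+\delta n\le m+\delta n\le3\delta m$. The first bound is proved in \cite[Theorem 1.1]{AK} for $\tau=\mathbf 0$ and for $\tau$ equal to $k$ at one vertex and $0$ elsewhere. The extension to all $\tau$ is mentioned there without proof.

The argument also gives the min-max formula of \cite[Theorem 1.2]{AK}. A \emph{subpartition} of $V$ is a possibly empty family of disjoint nonempty subsets.

\begin{theorem}\label{th:minmax}
Every optimal solution $F$ of Problem A satisfies
\[
kn-\tau(V)-|F|=\max_{\calX}\val(\calX),\qquad \val(\calX)=\sum_{A\in\calX}\bigl(k-\tau(A)-|\rho(A)|\bigr),
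\]
where $\calX$ ranges over the subpartitions of $V$.
\end{theorem}

\subsection{$k$-{\sc forest} problem}

\begin{problem}{B}{$k$-forest}
The input is an undirected graph $G$ and the integer $k$. Find $k$ disjoint forests with as many edges in total as possible.
\end{problem}

Let $\MF(m,m)$ be the time needed to compute an integral maximum flow deterministically in a network with $O(m)$ vertices and edges and integer capacities at most $k$. It is $m^{1+o(1)}$ by~\cite{flow}. We reprove \cite[Theorem 1.3]{AK} as well.

\begin{theorem}\label{th:B}
Problem B can be solved deterministically in time
\[
O\bigl(k^3\min\{kn,m\}\log^2n+k\cdot\MF(m,m)\log n\bigr).
\]
\end{theorem}

Before \cite{AK}, the best bounds grew at least as $n^{3/2}$, even for fixed $k\ge2$~\cite{GW,BMNT,Qua}. Several later papers go further. Zhou~\cite{Zho} solves the minimum-cost versions of both problems, using the algorithm of \cite{AK} as a subroutine. Fleischmann, Saranurak, Wang and Zhou~\cite{FSWZ} pack forests in randomized $m^{1+o(1)}$ time for all $k$, calling \cite{AK} or \cite{Zho} on instances with $O(\log n)$ trees; they also report independent work of Terao. Gholami et al.~\cite{GHJ} partition a graph into $k$ forests, when this is possible, in deterministic $m^{1+o(1)}$ time. Our aim is simplicity, and we do not match these last two running times for large $k$.

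\subsection{Edge connectivity augmentation problem}

Problem A is also applied in \cite{AK} to edge connectivity augmentation. Those reductions work with any algorithm for Problem A, and we do not repeat them.

The augmentation literature supplies much of our viewpoint. Adding a minimal set of edges from a new vertex, and certifying its optimality by disjoint tight sets, is Frank's method~\cite{Fra}. Raising connectivity one unit at a time appears, for example, in~\cite{NGM}. Reverse deletion is familiar from primal-dual algorithms for arborescences and network design~\cite{Ful,GoW}. Gabow~\cite{Gab91} computes a representation of all minimum cuts from his spanning trees, and our Lemma~\ref{lem:tight} is an elementary result of that kind.

Apart from \cite{AK}, the closest result is Gabow's $O(k\delta(m+\delta n)\log n)$ algorithm for directed augmentation~\cite{Gab94}, as quoted in \cite{AK}. We do not use it. We have not compared its internal steps with ours, and claim no priority over it for individual ingredients.

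\section{High-level overviews}

\subsection{Overview of Problem A: {\sc Bounded Indegree $k$-Forest}}

The algorithm of \cite{AK} keeps Gabow's search running after the forests have ceased to be spanning. This requires a theory of augmenting paths for such forests and a nestedness invariant. The hardest step is a bound on the missing indegree in each component of the last forest \cite[Theorem 3.6 and Section 3.4]{AK}.

We need none of these, because our trees are always spanning. We attach a root $s$ and add edges from $s$ until the graph is $k$-connected from $s$. Problem A amounts to making this set of edges minimal.

To raise the connectivity from $\ell$ to $\ell+1$, we find disjoint sets $M$, each entered by exactly $\ell$ edges, and add one edge into each. Later rounds may make such an edge redundant, so at the end we examine the added edges in reverse order. The key point is that an edge added for $M$ can be tested \emph{inside $M$} (Lemma~\ref{lem:local}). The sets of one round are disjoint, so all their tests together cost no more than one flow computation of value $k+1$ in the whole graph. Only $\delta$ rounds add edges.

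\subsection{Overview of Problem B: $k$-{\sc forest}}

Here the outer loop and its rate of convergence are those of \cite{AK}. We extend the current solution to a largest subgraph that can be oriented with indegrees at most $k$, and solve Problem A in that subgraph. Where \cite{AK} contracts saturated vertex sets, we only ignore the unused edges inside them. Progress then follows directly from Theorem~\ref{th:minmax}, and no contraction lemmas are needed.

\section{Algorithm for Problem A}

\subsection{Covers and complete intersections}

For $\eta:V\to\{0,\dots,k\}$, let $G_\eta$ be $G$ together with a new vertex $s$ and $\eta(v)$ parallel edges $(s,v)$ for each $v\in V$. It has at most $m+kn$ edges. The number of its edges entering $A\subseteq V$ is
\[
d_\eta(A)=|\rho(A)|+\eta(A).
\]
This function is submodular: $d_\eta(A\cap B)+d_\eta(A\cup B)\le d_\eta(A)+d_\eta(B)$.

We call $\eta$ an \emph{$\ell$-cover} if $d_\eta(A)\ge\ell$ for all nonempty $A\subseteq V$. A nonempty set attaining equality is \emph{$\ell$-tight}. A \emph{complete $\ell$-intersection} of $G_\eta$ consists of $\ell$ disjoint spanning trees of $G_\eta$ whose union has indegree $\ell$ at every vertex of $V$. For $\ell=0$ it is empty.

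Besides augmenting paths for maximum flow, this section uses one external result. It is one stage of Gabow's round robin algorithm, applied to $G_\eta$.

\begin{theorem}[{Gabow \cite[Section 2]{Gab95}}]\label{th:gabow}
Let $\eta$ be an $(\ell+1)$-cover. From a complete $\ell$-intersection of $G_\eta$ one can deterministically compute a complete $(\ell+1)$-intersection in $O((m+kn)\log n)$ time.
\end{theorem}

\subsection{Min-max characterization}

Call a $k$-cover $\eta\ge\tau$ \emph{minimal} if every vertex $v$ with $\eta(v)>\tau(v)$ lies in a $k$-tight set. Such a cover exists: start from the constant vector $k$ and decrease entries as long as the vector remains a $k$-cover that is at least $\tau$.

\begin{lemma}\label{lem:cover}
Given a minimal $k$-cover, an optimal solution of Problem A can be computed in $O(k(m+kn)\log n)$ time.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cover} and Theorem~\ref{th:minmax}]
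Let $F$ be feasible. At most $k(|A|-1)+|\rho(A)|$ of its edges have their heads in a nonempty set $A$. Hence the nonnegative numbers $k-\tau(v)-\indeg_F(v)$ sum over $A$ to at least $k-\tau(A)-|\rho(A)|$. It follows that
\begin{equation}\label{eq:weak}
kn-\tau(V)-|F|\ge\val(\calX)\qquad\text{for every subpartition }\calX.
\end{equation}

Let $\eta$ be a minimal $k$-cover. If two $k$-tight sets $A,B$ intersect, then $d_\eta(A\cup B)\le2k-d_\eta(A\cap B)\le k$, so their union is $k$-tight. The maximal $k$-tight sets therefore form a subpartition $\calS$. Outside these sets $\eta=\tau$, so
\[
\val(\calS)=\sum_{A\in\calS}\bigl(\eta(A)-\tau(A)\bigr)=\eta(V)-\tau(V).
\]
Apply Theorem~\ref{th:gabow} $k$ times to get a complete $k$-intersection of $G_\eta$, and delete $s$. This leaves $k$ forests of $G$ whose union has indegree at least $k-\eta(v)$ at each $v$. Discard edges until the indegree is exactly $k-\eta(v)$. The result $F$ is feasible and has $kn-\eta(V)$ edges. Thus $F$ and $\calS$ give equality in \eqref{eq:weak}, and both are optimal.
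\end{proof}

\subsection{Main algorithm for Problem A}

It remains to find a minimal $k$-cover. The first lemma below says where to add edges; it is proved in Section~\ref{sec:tight}. The second makes their removal cheap.

\begin{lemma}\label{lem:tight}
Let $\eta$ be an $\ell$-cover with $\ell<k$, and let $T$ be a complete $\ell$-intersection of $G_\eta$. There is a procedure ${\tt TightSets}(\eta,T)$ that returns, in $O((m+kn)\log n)$ time, pairs $(v_1,M_1),\dots,(v_q,M_q)$ such that
\begin{itemize}
\item[\rm(a)] the sets $M_j$ are $\ell$-tight and pairwise disjoint, and $v_j\in M_j$;
\item[\rm(b)] every $\ell$-tight set contains some $v_j$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:local}
Let $M$ be $\ell$-tight for an $\ell$-cover $\eta_0$, and let $\eta\ge\eta_0$. Then $d_\eta(A\cap M)\le d_\eta(A)$ for every $A\subseteq V$.
\end{lemma}

\begin{proof}
Since $d_{\eta_0}(A\cup M)\ge\ell=d_{\eta_0}(M)$, submodularity gives $d_{\eta_0}(A\cap M)\le d_{\eta_0}(A)$. Now add the inequality $(\eta-\eta_0)(A\cap M)\le(\eta-\eta_0)(A)$.
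\end{proof}

\begin{algorithm}[ht]
\DontPrintSemicolon
$\eta\gets\tau$; choose any $a\in V$ and set $\eta(a)\gets k$; $T\gets\varnothing$\;
\For{$\ell=0,\dots,k-1$}{
  for each pair $(v,M)$ returned by ${\tt TightSets}(\eta,T)$, increase $\eta(v)$ by $1$ and push $(v,M)$ on a stack\;
  replace $T$ by a complete $(\ell+1)$-intersection of $G_\eta$, using Theorem~\ref{th:gabow}\;
}
\While{the stack is nonempty}{
  pop $(v,M)$\;
  if $d_\eta(A)>k$ for all $A$ with $v\in A\subseteq M$, decrease $\eta(v)$ by $1$\label{line:test}\;
}
lower $\eta(a)$ to the least value, at least $\tau(a)$, for which $\eta$ is a $k$-cover\label{line:a}\;
\Return the forests obtained from $\eta$ by Lemma~\ref{lem:cover}\;
\caption{Solving Problem A for $(G,k,\tau)$.}\label{alg:A}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{th:A}]
We analyze Algorithm~\ref{alg:A}.

\emph{Adding edges.} At the start of round $\ell$, the vector $\eta$ is an $\ell$-cover and $T$ is a complete $\ell$-intersection. By Lemma~\ref{lem:tight}(b), the increments turn $\eta$ into an $(\ell+1)$-cover, so Theorem~\ref{th:gabow} applies and the invariant persists.

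The sets of one round are disjoint. So just before its increment, each pair $(v,M)$ still satisfies $d_\eta(M)=\ell<k$. This shows that no entry of $\eta$ ever exceeds $k$. It also shows that $a\notin M$, and therefore $\ell\ge|\rho(M)|\ge k_G$. Hence at most $\delta$ rounds push anything on the stack.

\emph{Deleting edges.} Consider the moment when $(v,M)$ is popped, and let $\eta_0$ be the vector just before the corresponding increment. Only later increments have been undone so far, so $\eta\ge\eta_0$. By Lemma~\ref{lem:local},
\[
\min\{d_\eta(A):v\in A\subseteq M\}=\min\{d_\eta(A):v\in A\subseteq V\}.
\]
Thus line~\ref{line:test} keeps $\eta$ a $k$-cover, and it retains the increment only if $v$ lies in a $k$-tight set. That set stays tight, because from now on $\eta$ only decreases and remains a $k$-cover.

At the end $\eta\ge\tau$. Every $v\ne a$ with $\eta(v)>\tau(v)$ has a retained increment, and so lies in a $k$-tight set. Line~\ref{line:a} ensures the same conclusion for $a$. Hence $\eta$ is minimal, and the output is optimal by Lemma~\ref{lem:cover}.

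\emph{Running time.} The $k$ rounds and the last line take $O(k(m+kn)\log n)$ time.

For line~\ref{line:test}, take the edges of $G_\eta$ with heads in $M$ and move all tails outside $M$ to $s$. The test asks whether this network has an $s$-$v$ flow of value $k+1$. If the $\eta(u)$ edges $(s,u)$ are stored as one edge of capacity $\eta(u)$, the network has size $O(\sum_{u\in M}(1+\indeg_E(u)))$. At most $k+1$ augmenting paths decide the test. By disjointness, all tests belonging to one round take $O(k(m+n))$ time, for a total of $O(k\delta(m+n))$.

For line~\ref{line:a}, temporarily set $\eta(a)=0$ and compute $f=\min\{k,\min_{A\ni a}d_\eta(A)\}$ with at most $k$ augmenting paths. The required value is $\max\{\tau(a),k-f\}$, and it is found in $O(k(m+n))$ time.

Since $\delta\le k$, the total is $O(k(m+kn)\log n+k\delta m)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tight}}\label{sec:tight}

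Write $T=T_1\sqcup\dots\sqcup T_\ell$, and root each tree at $s$. In this subsection ``tight'' means $\ell$-tight, and an edge of $G_\eta$ is \emph{uncovered} if it is not in $T$.

For nonempty $A\subseteq V$, let $c_i(A)$ be the number of components that $T_i$ induces on $A$. Of the $\ell|A|$ edges of $T$ with heads in $A$, exactly $\sum_i(|A|-c_i(A))$ have their tails in $A$. Hence $d_\eta(A)$ equals $\sum_ic_i(A)$ plus the number of uncovered edges entering $A$. Consequently,
\begin{equation}\label{eq:tight}
A\text{ is tight}\iff\text{no uncovered edge enters $A$, and $A$ is connected in every }T_i.
\end{equation}
For $u,w\in V\cup\{s\}$, say that $u$ \emph{forces} $w$ if every tight set containing $u$ contains $w$. This relation is reflexive and transitive. A vertex of $V$ forces $s$ exactly when it lies in no tight set.

\paragraph{A local search.}
Given $b\in B\subseteq V$, we find either a tight set $M$ with $b\in M\subseteq B$, or a vertex $w\notin B$ forced by $b$. Mark $b$ and put $t_1=\dots=t_\ell=b$. Scan each marked vertex $u$ once, as follows.
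\begin{enumerate}
\item Mark the tails of all uncovered edges entering $u$.
\item If $u\ne b$, do the following for each $i$. Let $x$ be the deeper of $u$ and $t_i$ in $T_i$, breaking ties arbitrarily. Mark the parent of $x$ in $T_i$, and let $t_i$ be the other of the two vertices.
\end{enumerate}
As soon as a vertex $w\notin B$ is marked, stop and return it.

In step 2, the vertex $t_i$ was scanned earlier, so it differs from $u$, and the parent of $x$ lies on the $T_i$-path between them. By \eqref{eq:tight} and induction, every marked vertex is forced by $b$.

Suppose the search finishes without leaving $B$, and let $M$ be the set of marked vertices. No uncovered edge enters $M$. Every vertex of $M$ other than $t_i$ has its $T_i$-parent in $M$, so $M$ is connected in $T_i$. Thus $M$ is tight. In either case the search takes time $O(\sum_{u\in B}(k+\indeg_E(u)))$.

\paragraph{Merging blocks.}
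We maintain a partition of $V\cup\{s\}$ into \emph{blocks}. Each block is open or closed, and has a \emph{leader} that is forced by all its members. Initially the blocks are singletons, and only $\{s\}$ is closed. While there are open blocks, take one with the fewest vertices, say $B$, and search in $B$ from its leader $b$.
\begin{itemize}
\item If the search returns a tight set $M$, output $(b,M)$ and close $B$.
\item If it returns $w\notin B$, merge $B$ into the block of $w$, which keeps its leader and its status. By transitivity, that leader is forced by all members of $B$.
\end{itemize}
Closed blocks are never searched again or merged with each other, so the output sets are disjoint. This proves (a). At the end all blocks are closed, and every leader other than $s$ has been output. A tight set contains the leader of the block of any of its vertices, and it does not contain $s$. This proves (b).

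After $B$ is searched, its vertices lie either in a closed block or in an open block of size at least $2|B|$. So each vertex belongs to at most $1+\log_2n$ searched blocks, and the searches take $O((m+kn)\log n)$ time in total. Relabeling $B$ in a merge costs $O(|B|)$. There are at most $n$ searches, so a heap of open blocks costs $O(n\log n)$. \qed

\section{Algorithm for Problem B}

Now $G$ is undirected. We discard isolated vertices, so that $n\le2m$. By the matroid union theorem \cite[Chapter 42]{Sch}, the unions of $k$ forests are the independent sets of a matroid on $E$. Let $r$ be its rank function. We write $P[A]$ for the set of edges of $P\subseteq E$ with both ends in $A$.

\subsection{Procedure {\tt Pseudoforests}}

Call an edge set \emph{$k$-orientable} if it has an orientation with all indegrees at most $k$. Independent sets are $k$-orientable: direct every tree away from a root. The following standard construction, from \cite{Gab98}, is used in the same way in \cite{AK}.

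\begin{lemma}\label{lem:flow}
Let $F\subseteq E'\subseteq E$, with $F$ given as $k$ disjoint forests. With one maximum flow computation, a procedure ${\tt Pseudoforests}(E',F)$ finds and orients a largest $k$-orientable set $P\subseteq E'$ so that $F\subseteq P$.
\end{lemma}

\begin{proof}
Join a source to each $e\in E'$, and each $e$ to its two ends, by edges of capacity $1$. Join each vertex to a sink by an edge of capacity $k$. Integral flows correspond to subsets of $E'$ oriented with indegrees at most $k$, and the flow value is the size of the subset. Start with the flow of an orientation of $F$. Add a maximum flow of the residual network that uses no edge into the source. The sum is a maximum flow and still uses every element of $F$.
\end{proof}

\subsection{Clumps}

Let $F=F_1\sqcup\dots\sqcup F_k$ be independent. Every nonempty $A\subseteq V$ has $|F[A]|\le k(|A|-1)$. Adapting a term of \cite{GW}, we call $A$ a \emph{clump} of $F$ if equality holds, that is, if $A$ is connected in every $F_i$. An edge with both ends in a clump is spanned by $F$ in the matroid. A faster algorithm for finding clumps is given in \cite{GW}, but the following suffices.

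\begin{lemma}\label{lem:clump}
The maximal clumps of $F$ partition $V$ and can be found in $O(k^2n\log n)$ time.
\end{lemma}

\begin{proof}
Work on a copy of the forests. While some edge of $F$ has its ends in different components of some $F_i$, delete it. By induction, no edge inside a clump is ever deleted. At the end all forests have the same components, which are therefore the maximal clumps.

Keep component labels for each forest, and begin by testing every edge of $F$ against all $k$ labelings. When a deletion splits a tree of $F_i$, find the smaller part by searching both parts in lockstep, as in \cite{ES}. Relabel its vertices, and test the edges of $F$ at these vertices against the new labels. Each vertex is relabeled at most $\log_2n$ times per forest. The time is $O(k(n+|F|)\log n)$, and $|F|\le kn$.
\end{proof}

\subsection{Main algorithm for Problem B}

\begin{algorithm}[ht]
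\DontPrintSemicolon
$F\gets\varnothing$\;
\Repeat{$|F|$ did not increase}{
  $E'\gets E$ without the edges of $E-F$ that have both ends in one clump of $F$\;
  $P\gets{\tt Pseudoforests}(E',F)$\;
  $F\gets$ an optimal solution of Problem A for $((V,P),k,\mathbf 0)$\;
}
\Return $F$\;
\caption{Solving Problem B for $(G,k)$.}\label{alg:B}
\end{algorithm}

\begin{lemma}\label{lem:progress}
If an iteration of Algorithm~\ref{alg:B} replaces $F$ by $F'$, then $r(E)-|F'|\le k(|F'|-|F|)$.
\end{lemma}

\begin{proof}
The edges of $E-E'$ are spanned by $F\subseteq E'$, and a basis of $E'$ is $k$-orientable. Hence $r(E)=r(E')\le|P|$.

Put $\tau(v)=k-\indeg_P(v)$. In the directed graph $(V,P)$, the indegree constraints of Problem A are vacuous both for this $\tau$ and for $\mathbf 0$. So $F'$ is optimal for $\tau$ too. In this graph $kn-\tau(V)=|P|$, and
\[
k-\tau(A)-|\rho(A)|=|P[A]|-k(|A|-1)=:x(A).
\]
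By Theorem~\ref{th:minmax}, there is a subpartition $\calX$ with $|P|-|F'|=\sum_{A\in\calX}x(A)$ and all terms positive. Each term is at most $k$, since $|P[A]|\le k|A|$. Therefore
\[
r(E)-|F'|\le|P|-|F'|\le k|\calX|.
\]
No $A\in\calX$ is a clump of $F$, since otherwise $P[A]=F[A]$ by the choice of $E'$, and $x(A)=0$. Thus $|P[A]|-|F[A]|\ge x(A)+1$ for each $A\in\calX$. Summing and using $F\subseteq P$ gives $|P|-|F|\ge|P|-|F'|+|\calX|$. That is, $|\calX|\le|F'|-|F|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Lemma~\ref{lem:progress} can be rewritten as
\[
r(E)-|F'|\le\tfrac{k}{k+1}\bigl(r(E)-|F|\bigr).
\]
So the algorithm stops only at an optimal solution, and it does so after $O(k\log(kn))=O(k\log n)$ iterations.

Put $p=\min\{kn,m\}$. Then $|P|\le p$ and $n\le2p$. By Lemmas~\ref{lem:flow} and~\ref{lem:clump} and the second bound of Theorem~\ref{th:A}, an iteration takes $O(k^2n\log n+k^2p+\MF(m,m))$ time. The total is
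\[
O\bigl(k^3(p+n\log n)\log n+k\cdot\MF(m,m)\log n\bigr),
\]
which is within the stated bound.
\end{proof}

\section*{AI disclosure}
The proofs and the text of this paper were produced by an AI model.

\end{document}
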